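\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\HP}{\mathrm H}
\newcommand{\PH}{\mathrm P}
\newcommand{\bt}{\mathbf t}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pic}{Pic}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The geometric genus of splice quotients]{A short proof of Okuma's formula for the geometric genus of splice-quotient singularities}
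\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okuma's recursive formula for the geometric genus of a splice-quotient singularity, and of its extension to the eigensheaves of the universal abelian cover. The proof starts from the end-curve condition and stays on the resolution. Its ingredients are Taylor expansion on a projective line, a count in a semigroup, and Laufer's vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Normal surface singularities with the same resolution graph can have different geometric genera. For the splice-quotient singularities of Neumann and Wahl \cite{NW1}, however, Okuma \cite{O2} showed that $p_g$ is obtained from the graph by a recursion.

Let $(X,o)$ be a splice-quotient singularity associated with a graph $\Gamma$, and let $\tX\to X$ be the corresponding good resolution, with exceptional divisor $E$. Choose a component $E_v$ of $E$. The connected components of $E-E_v$ contract to normal surface germs $X_1,\dots,X_\delta$. Let $\mathfrak a_n\subset\cO_{X,o}$ be the ideal of functions vanishing to order at least $n$ along $E_v$.

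\begin{thm}[Okuma]\label{t:main}
The series $\sum_{n\ge0}\dim(\mathfrak a_n/\mathfrak a_{n+1})t^n$ is a rational function, given explicitly by $\Gamma$ and $v$. If $c_v$ is the value of its polynomial part at $t=1$, then
$$
p_g(X)=c_v+\sum_{i=1}^{\delta}p_g(X_i).
$$
\end{thm}

We prove this together with the more general formula \cite[Theorem 4.5]{O2} for the eigensheaves of the universal abelian cover, including its explicit range of validity (Theorem \ref{t:genus}). In \cite{O2} it is assumed that $\delta\ge3$; here $E_v$ is arbitrary.

The proof in \cite{O2} rests on three substantial results. These are the End-Curve Theorem (\cite{NW3}; see also \cite{Br}, \cite{O3}), the theorem that the leading forms of the splice equations define a reduced complete intersection \cite[Theorem 2.6]{NW1}, and the theory of filtered blowing-ups \cite{TW}. A second route to the Hilbert series is due to Braun and N\'emethi. Braun \cite{Br} proved that monomials generate the divisorial filtration, by an induction that simultaneously establishes a lifting theorem for sections. From these two statements N\'emethi \cite{N2} derived the multivariable Poincar\'e series by a further induction.

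We use none of these results. The simplification comes from working with one valuation of rank two: the order along $E_v$, followed by the order at a point of $E_v$. Every section has the value of a monomial (Proposition \ref{p:key}), and to prove this one only has to construct a single divisor. The Hilbert series is then the generating function of a semigroup, so no linear relations among monomials have to be determined. The reduction to the germs $X_i$ follows directly from the vanishing theorem on $\tX$, without a partial resolution.

The closest earlier work is \cite{Br}. From it we take the form of the end-curve condition in Definition \ref{d:ecc}, the extension of divisors in Lemma \ref{l:ext}, and the idea of an induction over subtrees in which a monomial may be replaced by any section with the same divisor. Proposition \ref{p:key} is a variant of Braun's generation theorem. Our count uses the gluing of semigroups, which goes back to Delorme \cite{De} and was applied to end curves in \cite{NW2}, \cite{NW3} and recently in \cite{AMO}. Lemma \ref{l:restrict} and the Riemann--Roch computation in Section \ref{s:formulas} follow \cite{O2}. Statements similar to Lemma \ref{l:branches} appear in \cite{O2} and \cite{NN}. All of these steps are proved below.

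Section \ref{s:pre} recalls the end-curve condition and the line bundles attached to it. In Section \ref{s:filt} we compute the Hilbert series, and in Section \ref{s:formulas} we deduce the genus formulas.

\section{End curves and natural line bundles}\label{s:pre}

Let $\tX\to X$ be a good resolution of a normal complex surface germ $(X,o)$. We assume that the link is a rational homology sphere, that is, $E=\sum_{w\in\cV}E_w$ is a tree of smooth rational curves. Let $\Gamma$ be its weighted dual graph, let $K$ be a canonical divisor of $\tX$, and put $\delta_w=(E-E_w)\cdot E_w$.

Define $\Q$-cycles $E_v^*=\sum_w a_{vw}E_w$ by $E_v^*\cdot E_v=-1$ and $E_v^*\cdot E_w=0$ for $w\ne v$. Then $a_{vw}=a_{wv}>0$. Set
$$
\bL=\sum_w\Z E_w,\qquad \bL^*=\sum_w\Z E_w^*,\qquad \bH=\bL^*/\bL .
$$
For $D\in\bL^*$, we write $\overline D$ for its class in $\bH$ and $[D]$ for its integral part. Each $h\in\bH$ has a unique representative $R_h\in\bL^*$ with $[R_h]=0$. Let $e_v$ be the order of $\overline{E_v^*}$, and define the integers
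$$
m_{vw}=e_va_{vw},\qquad a_v=e_vm_{vv},\qquad b_v=\sum_{w\in\cV}(\delta_w-2)m_{vw}.
$$

A \emph{subtree} is a nonempty connected union $C$ of components of $E$. The germ $\tX_C$ of $\tX$ along $C$ is a good resolution of the normal germ obtained by contracting $C$. Sections and cohomology are always taken on such germs; in particular $\tX=\tX_E$. The following standard facts hold on every $\tX_C$.

\begin{enumerate}
\item[(A)] $\pic(\tX)$ has no torsion. Indeed, the exponential sequence makes it an extension of $\Z^{\cV}$ by the vector space $H^1(\cO_{\tX})$.
\item[(B)] For an invertible sheaf $\cL$ we have $H^2(\cL)=0$. If $\cL\cdot E_w\ge K\cdot E_w$ for all $w$, then also $H^1(\cL)=0$ \cite[Theorem 3.2]{La}.
\item[(C)] A $\Q$-cycle $D$ is effective if $D\cdot E_w\le0$ for every $E_w$ whose coefficient in $D$ is negative. Indeed, its negative part $D_-$ satisfies $0\ge D\cdot D_-\ge -D_-^2$, so $D_-=0$.
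\end{enumerate}

\begin{defn}\label{d:ecc}
An \emph{end curve} is a smooth curve germ $H$ meeting $E$ transversally at one smooth point of $E$, say on $E_w$, such that $H+E_w^*\sim_{\Q}0$. The \emph{end-curve condition} asks for finitely many disjoint end curves $H_j$ ($j\in J$) such that every $E_w$ meets at least two other components of the tree
$$
B:=E+\sum_{j\in J}H_j .
$$
We denote by $E_{w(j)}$ the component that meets $H_j$.
\end{defn}

When $E$ is reducible, the condition just says that each $E_w$ with $\delta_w=1$ carries an end curve. It holds for the resolution of a splice quotient, where the end curves are cut out by powers of the coordinates \cite[Theorem 7.2 (6)]{NW1}. This is all we need to know about splice quotients, and it is also the standing hypothesis of \cite[\S\S3--4]{O2}.

\begin{ass}
From now on $\tX$ satisfies the end-curve condition, and $B$ is fixed.
\end{ass}

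An integral divisor supported on $B$ is called a \emph{boundary divisor}. For divisors and invertible sheaves, the symbol $\equiv_C$ means equality of the degrees on each component of $C$.

\begin{lem}\label{l:ext}
\begin{enumerate}
\item Every $D\in\bL^*$ is $\Q$-linearly equivalent to a boundary divisor.
\item If $C$ is a subtree and $A$ is a boundary divisor with $A\equiv_C0$, then $A$ is principal on $\tX_C$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that a boundary divisor $A$ satisfies $A\equiv_CD$, where $D\in\bL^*$. If $C\ne E$, choose $E_u\not\subset C$ meeting $C$. It has a second neighbor $G$ in $B$, and $G$ is disjoint from $C$ because $B$ is a tree. By adding a multiple of $G$ to $A$ we achieve $A\equiv_{C+E_u}D$. Repeating this, we obtain a boundary divisor $A'\equiv_ED$ that equals $A$ near $C$. By Definition \ref{d:ecc}, $A'$ is $\Q$-linearly equivalent to a $\Q$-cycle, which must be $D$.

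For (1), start with $C$ irreducible and $A$ a multiple of a neighbor of $C$. For (2), take $D=0$ and use (A).
\end{proof}

An invertible sheaf is called \emph{natural} if it is isomorphic to $\cO_{\tX}(A)$ for a boundary divisor $A$. For $D\in\bL^*$ we put $\cO_{\tX}(D)=\cO_{\tX}(A)$, where $A\sim_{\Q}D$; by (A) this is well defined up to isomorphism. We shall use Lemma \ref{l:ext} (2) in the following form.
\begin{equation}\label{eq:star}
\parbox{0.83\textwidth}{\itshape If $\cL$ is natural and $A$ is a boundary divisor with $A\equiv_C\cL$, then on $\tX_C$ there is a meromorphic section of $\cL$ with divisor $A$.}
\end{equation}

For $D\in\bL^*$, let $\phi_C(D)$ be the $\Q$-cycle supported on $C$ with $\phi_C(D)\equiv_CD$.

\begin{cor}[{cf.\ \cite[Proposition 2.16]{O2}}]\label{c:sub}
For every subtree $C$, the germ $\tX_C$ satisfies the end-curve condition, and $\cO_{\tX}(D)|_{\tX_C}\cong\cO_{\tX_C}(\phi_C(D))$.
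\end{cor}

\begin{proof}
If a component $G\not\subset C$ of $B$ meets $E_w\subset C$, then Lemma \ref{l:ext} (2) applies to a multiple of $G+\phi_C(E_w^*)$. Hence $G$ defines an end curve of $\tX_C$, and the germ of $B$ along $C$ serves as the boundary of $\tX_C$. Boundary divisors restrict to boundary divisors with the same degrees on $C$.
\end{proof}

Put $\cL_h=\cO_{\tX}(-R_h)$, so that $\cL_0=\cO_{\tX}$. These are the eigensheaves associated with the universal abelian cover $(Y,o)\to(X,o)$. For any singularity with rational homology sphere link one has (\cite[\S3]{O1}, \cite[\S3]{N1})
\begin{equation}\label{eq:uac}
\cO_{Y,o}=\bigoplus_{h\in\bH}H^0(\cL_h),\qquad p_g(Y)=\sum_{h\in\bH}h^1(\cL_h).
\end{equation}
We need \eqref{eq:uac} only to restate our results in terms of $Y$. In \cite{O2}, the sheaf $\cL_h$ is written $\cL_\chi$, where $\chi$ is the character $h'\mapsto\exp(2\pi\sqrt{-1}\,h\cdot h')$.

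\section{Filtration associated to an exceptional curve}\label{s:filt}

\subsection{Values of sections}

Let $p\in E_v$ be a double point of $B$, and let $s\ne0$ be a section of an invertible sheaf $\cL$ near $E_v$. We put
$$
\nu_{v,p}(s)=(a,k),
$$
where $a$ is the order of $s$ along $E_v$ and $k$ is the order at $p$ of the induced section of $\cL(-aE_v)|_{E_v}$. Note that $0\le k\le\cL(-aE_v)\cdot E_v$. Values are ordered lexicographically. If $s$ and $z$ have the same value, then for a suitable constant $c$ the section $s-cz$ is zero or has a larger value.

\begin{defn}
A nonzero holomorphic section on $\tX_C$ is \emph{monomial} if its divisor is supported on $B$. We regard this divisor as a boundary divisor all of whose components meet $C$.
\end{defn}

The value of a monomial section is the pair of multiplicities, in its divisor, of the two components of $B$ through $p$.

\begin{prop}\label{p:key}
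Let $C$ be a subtree containing $E_v$, let $p\in E_v$ be a double point of $B$, and let $\cL$ be natural. For every nonzero $s\in H^0(\tX_C,\cL)$ there is a monomial section $z\in H^0(\tX_C,\cL)$ with $\nu_{v,p}(z)=\nu_{v,p}(s)$.
\end{prop}

\begin{proof}
We use induction on the number of components of $C$. After replacing $\cL$ by $\cL(-aE_v)$, we may assume that $\bar s:=s|_{E_v}$ is nonzero. Put $d=\cL\cdot E_v$.

Let $T_1,\dots,T_r$ ($r\ge2$) be the connected components of the divisor $B-E_v$. Let $G_i$ be the component of $T_i$ that meets $E_v$, and let $p_i$ be the intersection point, numbered so that $p_1=p$. Let $C_i$ be the union of the components of $C$ contained in $T_i$; it is either empty or a subtree. Define
$$
S_i=\{A\cdot E_v\mid A\text{ is an effective divisor supported on }T_i,\ A\equiv_{C_i}\cL\},
$$
and let $k_i$ be the order of $\bar s$ at $p_i$. It suffices to prove that
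\begin{equation}\label{eq:goal}
k_1\in S_1\quad\text{and}\quad d-k_1\in S_2+\dots+S_r .
\end{equation}
Indeed, the sum $A$ of the corresponding $r$ divisors is then effective and $A\equiv_C\cL$. By \eqref{eq:star}, it is the divisor on $\tX_C$ of a monomial section of value $(0,k_1)$.

\begin{claim}
Let $i\ne j$, and let $x$ be a rational function on $E_v$ with divisor $p_i-p_j$. Let $\tau$ be a rational section of $\cL|_{E_v}$ whose divisor has the form $\sum_{l\ne i}n_lp_l$. Then every exponent occurring in the Taylor series of $\bar s/\tau$ in $x$ belongs to $S_i$.
\end{claim}

If $C_i$ is empty, then $S_i=\Z_{\ge0}$ and the claim is trivial. Otherwise $G_i=E_u$ for some $u$, and the induction hypothesis applies to $C_i$ and $\nu_{u,p_i}$. By subtracting monomial sections one after another, we obtain for any $N$ a finite expansion on $\tX_{C_i}$,
$$
s=\sum_\lambda c_\lambda z_\lambda+s',\qquad c_\lambda\in\C,
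$$
in which the $z_\lambda$ are monomial and $s'$ vanishes to order at least $N$ along $G_i$.

At each step we are free to replace $z_\lambda$ by any section with the same divisor $A$. If $A$ contains $E_v$, then $z_\lambda$ restricts to zero on $E_v$. If it does not, then $k:=A\cdot E_v$ belongs to $S_i$. In this case the divisor
$$
A'=A-kG_j+\sum_{l\ne i}n_lG_l
$$
equals $A$ near $C_i$ and satisfies $A'\equiv_{C_i+E_v}\cL$. By \eqref{eq:star}, we may take $z_\lambda$ to be the restriction of a meromorphic section on $\tX_{C_i+E_v}$ with divisor $A'$. On $E_v$ this section has the same divisor as $x^k\tau$, so it is a constant multiple of $x^k\tau$.

With these choices, $\bar s/\tau$ is congruent modulo $x^N$ to a linear combination of the powers $x^k$ with $k\in S_i$. As $N$ is arbitrary, the claim follows.

The claim, applied with any $j$ and $\tau$, shows that the lowest exponent $k_i$ lies in $S_i$ for every $i$. Now put $n=d-\sum_{l\ne2}k_l\ge0$. Apply the claim with $(i,j)=(2,1)$ and with $\tau$ having divisor $np_1+\sum_{l\ne2}k_lp_l$. The function $\bar s/\tau$ is regular outside $p_1$ and has order $-n$ at $p_1$. It is therefore a polynomial in $x$ of degree exactly $n$, and so $n\in S_2$. Since $d-k_1=n+k_3+\dots+k_r$, this proves \eqref{eq:goal}.
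\end{proof}

A special case is the monomial condition of \cite{O2}.

\begin{cor}\label{c:mc}
Suppose that $B-E_v$ has at least three connected components, and let $T$ be one of them. Then there is an effective divisor $M$ supported on $T$ with $M\equiv_E-E_v^*$.
\end{cor}

\begin{proof}
Use the notation above, with $T=T_1$. Let $C$ be the union of $E_v$ and the compact components of $T_1$. Since $G_2\equiv_CG_3$, the sheaf $\cO_{\tX}(G_2)$ has sections on $\tX_C$ with divisors $G_2$ and $G_3$. Their restrictions to $E_v$ form a basis of $H^0(\cO_{\mathbb P^1}(1))$, so some linear combination has $\nu_{v,p_1}=(0,1)$. Let $M$ be the divisor of a monomial section with this value. It contains $G_1$ but not $E_v$, and $M\cdot E_v=1$. Hence $M$ is supported on $T_1$, and $M\equiv_CG_2$ gives the assertion.
\end{proof}

\subsection{The Hilbert series}

Fix $v\in\cV$ for the rest of the paper, and put $W=e_vE_v^*\in\bL$. For $D\in\bL^*$, let $\deg D=-W\cdot D$. This integer is $e_v$ times the coefficient of $E_v$ in $D$. Thus $\deg E_w^*=m_{vw}$ and $\deg W=a_v$.

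For a nonzero $s\in H^0(\cL_h)$, let $D_s$ be the sum of $R_h$ and the exceptional part of the divisor of $s$. That exceptional part is then $[D_s]$, and $D_s\cdot E_w\le0$ for all $w$.

\begin{defn}
For $h\in\bH$ and $n\ge0$, we put
\begin{gather*}
I_{h,n}=\{s\in H^0(\cL_h)\mid s=0\text{ or }\deg D_s\ge n\},\\
\HP_h(t)=\sum_{n\ge0}\dim(I_{h,n}/I_{h,n+1})\,t^n,\qquad \PH_h(n)=\dim H^0(\cL_h)/I_{h,n}.
\end{gather*}
\end{defn}

\begin{prop}\label{p:hilb}
For every $h\in\bH$,
$$
\HP_h(t)=\frac1{|\bH|}\sum_{\rho\in\Hom(\bH,\C^*)}\rho(h)^{-1}\prod_{w\in\cV}\bigl(1-\rho(\overline{E_w^*})\,t^{m_{vw}}\bigr)^{\delta_w-2}.
$$
\end{prop}

\begin{proof}
For $D\in\bL^*$, write $\bt^D=\overline D\,t^{\deg D}$, with coefficient in the group ring $\Z[\bH]$. By the orthogonality of characters, we have to show that
\begin{equation}\label{eq:prod}
\sum_{h\in\bH}h\,\HP_h(t)=\prod_{w\in\cV}(1-\bt^{E_w^*})^{\delta_w-2}\quad\text{in }\Z[\bH][[t]].
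\end{equation}

We first express the left side by means of a semigroup. Choose a double point $p\in E_v$ of $B$. The dimension of a space of sections on $E_v$ is the number of distinct orders at $p$ of its nonzero elements. Hence $\dim I_{h,n}/I_{h,n+1}$ is the number of values $\nu_{v,p}(s)$ with $s\in H^0(\cL_h)$ and $\deg D_s=n$. By Proposition \ref{p:key}, we need only consider monomial sections.

For $\alpha\in\Z^J$, put $D(\alpha)=\sum_j\alpha_jE_{w(j)}^*$. By \eqref{eq:star}, the divisors of the monomial sections $s$ of $\cL_h$ are exactly
$$
\sum_j\alpha_jH_j+D(\alpha)-R_h,\qquad \alpha\in\Z_{\ge0}^J,\quad\overline{D(\alpha)}=h,
$$
and here $D_s=D(\alpha)$. Let $\Lambda$ be the group of boundary divisors $A\equiv_E0$ whose support avoids $p$. Such a divisor is determined by its coefficients along the $H_j$, so we regard $\Lambda$ as a subgroup of $\Z^J$. Two exponents give the same class $h$ and the same value if and only if their difference lies in $\Lambda$. Therefore the left side of \eqref{eq:prod} is the sum of the \emph{weights} $\bt^{D(\alpha)}$ over the image of $\Z_{\ge0}^J$ in $\Z^J/\Lambda$.

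We compute this sum by moving from the end curves toward $p$. For a component $G$ of $B$, let $T_G$ consist of $G$ and all components lying beyond $G$ as seen from $p$. Define
$$
J_G=\{j\in J\mid H_j\subset T_G\},\qquad \Lambda_G=\{A\in\Lambda\mid A\text{ is supported on }T_G-G\}.
$$
Let $\Sigma_G$ be the image of $\Z_{\ge0}^{J_G}$ in $\Z^{J_G}/\Lambda_G$, and let $\Phi_G$ be the sum of the weights of its elements. A divisor supported on $T_G-G$ has degree zero on every $E_w\not\subset T_G$. Hence $\Lambda=\Lambda_{E_v}\oplus\Lambda_{G'}$, where $G'$ is the second component through $p$, and the left side of \eqref{eq:prod} is $\Phi_{E_v}\Phi_{G'}$.

For an end curve we have $\Phi_{H_j}=(1-\bt^{E_{w(j)}^*})^{-1}$. Now let $G=E_u$, and let $G_1,\dots,G_k$ ($k\ge1$) be its neighbors in $T_G$. We show that
\begin{equation}\label{eq:glue}
\Phi_G=(1-\bt^{E_u^*})^{k-1}\,\Phi_{G_1}\cdots\Phi_{G_k}.
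\end{equation}
If $A\in\Lambda_G$ has coefficient $c_i$ along $G_i$, then $\sum c_i=A\cdot E_u=0$. For $k=1$ this gives $\Lambda_G=\Lambda_{G_1}$, and \eqref{eq:glue} holds.

For $k\ge2$, Corollary \ref{c:mc} provides effective divisors $M_i\equiv_E-E_u^*$ supported on $T_{G_i}$. The coefficient of $G_i$ in $M_i$ is $1$. By subtracting $\sum c_iM_i$ from $A$, we see that
$$
\Lambda_G=\bigoplus_i\Lambda_{G_i}+\Bigl\{\sum_ic_iM_i\Bigm|c_i\in\Z,\ \sum_ic_i=0\Bigr\}.
$$
Write $M_i=\sum\alpha_jH_j+Z$ with $Z\in\bL$, and let $\mu_i\in\Sigma_{G_i}$ be the class of $\alpha$. Then $D(\alpha)=E_u^*+Z$, and $Z$ does not contain $E_v$. So $\mu_i$ has weight $\bt^{E_u^*}$, which has positive degree in $t$. It follows that every element of $\Sigma_{G_i}$ can be written uniquely as
$$
\xi_i+n_i\mu_i,\qquad \xi_i\in\Sigma_{G_i}\setminus(\mu_i+\Sigma_{G_i}),\quad n_i\ge0 .
$$
The weights of all possible $\xi_i$ add up to $(1-\bt^{E_u^*})\Phi_{G_i}$. By the description of $\Lambda_G$, two elements of $\prod_i\Sigma_{G_i}$ have the same image in $\Sigma_G$ exactly when they have the same $\xi_1,\dots,\xi_k$ and the same sum $n_1+\dots+n_k$. This sum contributes the factor $(1-\bt^{E_u^*})^{-1}$, and \eqref{eq:glue} follows.

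Finally, $k-1=\delta_u-2+\#\{j\mid w(j)=u\}$. Multiplying the factors over the whole tree therefore gives \eqref{eq:prod}.
\end{proof}

\begin{lem}\label{l:level}
For $m\ge0$, we have $I_{h,ma_v}=H^0(\cL_h(-mW))$.
\end{lem}

\begin{proof}
Let $s\in I_{h,ma_v}$ be nonzero. The cycle $D_s-mW$ has a nonnegative coefficient along $E_v$ and nonpositive degree on every other component. By (C) it is effective, so $[D_s]\ge mW$. The opposite inclusion is clear.
\end{proof}

\begin{rem}\label{r:weight}
In \cite{O2}, the ring $\cO_{Y,o}$ is filtered by the ideals generated by the monomial sections with $\deg D_s\ge n$. These ideals are our $\bigoplus_hI_{h,n}$, so that $\HP_h$ and $\PH_h$ agree with the functions used there. To see this, we check that monomial sections generate the $\cO_{X,o}$-module $I_{h,n}$.

Take functions $f_1,f_2$ with divisors $|\bH|H_i+Z_i$, where $H_1,H_2$ are two of the end curves and $Z_i\in\bL$. Let $\cM=\cL_h(-N|\bH|\sum_wE_w^*)$ with $N\gg0$. Since $H_1\cap H_2=\emptyset$, the Koszul complex
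$$
0\to\cM(Z_1+Z_2)\to\cM(Z_1)\oplus\cM(Z_2)\xrightarrow{(f_1,f_2)}\cM\to0
$$
is exact, and (B) gives $H^0(\cM)\subset(f_1,f_2)I_{h,n}$. By Lemma \ref{l:level}, $I_{h,ma_v}\subset H^0(\cM)$ for $m\gg0$. By Proposition \ref{p:key}, monomial sections span $I_{h,n}/I_{h,ma_v}$. Nakayama's lemma now applies.
\end{rem}

\section{The genus formulas}\label{s:formulas}

Let $C_1,\dots,C_{\delta_v}$ be the connected components of $E-E_v$. We write $\tX_i=\tX_{C_i}$ and $\phi_i=\phi_{C_i}$, so that $\tX_i$ resolves $X_i$. For $h\in\bH$, put
$$
D_{h,i}=-[\phi_i(R_h)],\qquad \cL_{h,i}=\cO_{\tX_i}(-\phi_i(R_h)-D_{h,i}).
$$
Thus $\cL_{h,i}$ is the eigensheaf on $\tX_i$ belonging to the class of $\phi_i(R_h)$. Corollary \ref{c:sub} gives $\cL_h|_{\tX_i}\cong\cL_{h,i}(D_{h,i})$. For an effective cycle $Z$, the Riemann--Roch formula reads
\begin{equation}\label{eq:rr}
\chi(\cL_h|_Z)=-\tfrac12\,Z\cdot(Z+K+2R_h).
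\end{equation}

\begin{lem}\label{l:restrict}
We have $D_{h,i}\ge0$ and $h^1(\cL_h|_{\tX_i})=h^1(\cL_{h,i})-\chi(\cL_h|_{D_{h,i}})$.
\end{lem}

\begin{proof}
Let $R$ be the part of $R_h$ supported on $C_i$. The cycle $R-\phi_i(R_h)$ has nonpositive degrees on $C_i$, so it is effective by (C). Hence all coefficients of $\phi_i(R_h)$ are less than $1$, and $D_{h,i}\ge0$.

Let $Z$ be the part supported on $C_i$ of the divisor of a nonzero section of $\cL_h|_{\tX_i}$. Again by (C), $Z+\phi_i(R_h)\ge0$, and so $Z\ge D_{h,i}$. Therefore the first map in
$$
0\to\cL_{h,i}\to\cL_h|_{\tX_i}\to\cL_h|_{D_{h,i}}\to0
$$
is bijective on sections. The long exact sequence gives the formula.
\end{proof}

\begin{lem}\label{l:branches}
For $m\gg0$, we have $h^1(\cL_h(-mW))=\sum_ih^1(\cL_h|_{\tX_i})$.
\end{lem}

\begin{proof}
By negative definiteness, there are effective cycles $Z_i$ supported on $C_i$ such that $Z=\sum Z_i$ satisfies $\cL_h(-Z)\cdot E_w\ge K\cdot E_w$ for all $w\ne v$. Twisting by $-mW$ preserves these degrees and adds $me_v$ to the degree on $E_v$. So for $m\gg0$, (B) applies both to $\cL_h(-mW-Z)$ on $\tX$ and to $\cL_h(-Z_i)$ on $\tX_i$. Moreover, $W$ is principal on each $\tX_i$ by Lemma \ref{l:ext}. Hence
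$$
H^1(\cL_h(-mW))\cong H^1(\cL_h(-mW)|_Z)\cong\bigoplus_iH^1(\cL_h|_{Z_i})\cong\bigoplus_iH^1(\cL_h|_{\tX_i}),
$$
as required.
\end{proof}

By Proposition \ref{p:hilb}, $\HP_h(t)$ is a rational function of degree at most $b_v$, and its poles are roots of unity. Let $f_h(t)$ be its polynomial part, and put $c_{v,h}=f_h(1)$. The integer $b_v$ is the $a$-invariant that appears in \cite[Theorem 4.5]{O2}.

\begin{thm}\label{t:genus}
For every $h\in\bH$,
$$
h^1(\cL_h)=c_{v,h}+\sum_{i=1}^{\delta_v}\bigl(h^1(\cL_{h,i})-\chi(\cL_h|_{D_{h,i}})\bigr).
$$
For every integer $m\ge0$ with $m>b_v/a_v$,
$$
c_{v,h}=\PH_h(ma_v)-\tfrac12\bigl(m^2a_v-me_v(K+2R_h)\cdot E_v^*\bigr).
$$
\end{thm}

\begin{proof}
Put $\Delta=h^1(\cL_h)-\sum_ih^1(\cL_h|_{\tX_i})$. By \eqref{eq:rr},
$$
q(m):=\chi(\cL_h|_{mW})=\tfrac12\bigl(m^2a_v-me_v(K+2R_h)\cdot E_v^*\bigr).
$$
The sequence $0\to\cL_h(-mW)\to\cL_h\to\cL_h|_{mW}\to0$, together with Lemmas \ref{l:level} and \ref{l:branches}, gives
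$$
\Delta=\PH_h(ma_v)-q(m)\qquad\text{for }m\gg0 .
$$
Define $Q(n)$ by
$$
\sum_{n\ge0}Q(n)t^n=\frac{t}{1-t}\bigl(\HP_h(t)-f_h(t)\bigr).
$$
Then $Q(0)=0$, and $\PH_h(n)=c_{v,h}+Q(n)$ for all $n\ge0$ with $n>b_v$. The right side of the display has negative degree, and its poles are roots of unity. By partial fractions, $Q$ is a quasi-polynomial on all of $\Z_{\ge0}$.

Thus $c_{v,h}+Q(ma_v)-q(m)$ is a quasi-polynomial in $m\ge0$. It equals $\Delta$ for large $m$, and hence for all $m\ge0$. Taking $m=0$ gives $\Delta=c_{v,h}$, which is the first formula by Lemma \ref{l:restrict}. Taking $m>b_v/a_v$ gives the second.
\end{proof}

\begin{cor}
The numbers $h^1(\cL_h)$, $p_g(X)$ and $p_g(Y)$ can be computed from $\Gamma$.
\end{cor}

\begin{proof}
Proposition \ref{p:hilb} and \eqref{eq:rr} express $c_{v,h}$ and $\chi(\cL_h|_{D_{h,i}})$ in terms of $\Gamma$ and $h$. By Corollary \ref{c:sub}, the theorem applies in turn to $\cL_{h,i}$ on $\tX_i$, which has fewer exceptional curves. The recursion stops when $E$ is irreducible, since the sum is then empty. For $p_g(Y)$, use \eqref{eq:uac}.
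\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $h=0$ in Theorem \ref{t:genus}. Then $D_{0,i}=0$ and $\cL_{0,i}=\cO_{\tX_i}$. Moreover,
$$
\HP_0(t)=\sum_{n\ge0}\dim(\mathfrak a_n/\mathfrak a_{n+1})\,t^{e_vn},
$$
so Proposition \ref{p:hilb} gives the required rational function. The substitution $t\mapsto t^{e_v}$ commutes with taking the polynomial part, and therefore $c_{v,0}=c_v$.
\end{proof}

\begin{ex}
The minimal good resolution of $x^2+y^3+z^7=0$ has a central $(-1)$-curve meeting curves of self-intersection $-2$, $-3$ and $-7$, and $\bH=0$. For the central curve and for the $(-7)$-curve, the series $\HP_0(t)$ is, respectively,
$$
\frac{1-t^{42}}{(1-t^{21})(1-t^{14})(1-t^6)}\qquad\text{and}\qquad\frac{1-t^6}{(1-t^3)(1-t^2)(1-t)} .
$$
The polynomial parts are $t$ and $1$. In the first case the germs $X_i$ are cyclic quotients, and in the second case $X_1$ is smooth. Both choices give $p_g=1$.
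\end{ex}

\end{document}
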